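\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problemN}{Nonlocal problem}
\newtheorem*{problemL}{Local problem}
\newcommand{\R}{\mathbb R}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\cW}{\mathcal W_\eta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\Mqc}{\mathcal M^{\mathrm{qc}}}
\newcommand{\OT}{\Omega_T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\loc}{\mathrm{loc}}
\allowdisplaybreaks

\title{The singular limit problem for nonlocal balance laws coupled in the velocity:
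Two-class traffic flow with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a nonlocal-to-local limit for a system of balance laws whose equations are coupled through their velocities. The system describes two classes of vehicles with different maximal speeds, both reacting to the total density downstream; a lane-changing term is allowed. The result is global in time and holds for all measurable initial data in the physical range, including vacuum, standing queues and the point at which strict hyperbolicity fails. Along subsequences, the total density and both fluxes converge strongly, and so do the two densities wherever traffic moves. The limit is a weak solution of the two-class Lighthill--Whitham--Richards system. It satisfies the entropy inequality up to a defect confined to standing queues. The kernel may be any Lipschitz, nonincreasing, exponentially decaying function when the velocity is affine, and is exponential when the velocity is a general concave function.
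\end{abstract}
\maketitle

\section{Introduction and problem setup}
In nonlocal traffic models, the speed of a vehicle is determined by a weighted average of the density in front of it. The singular limit problem asks whether the classical local model is recovered when the range $\eta$ of this average tends to zero. For a single equation, the answer is known in considerable generality. Convergence was derived from total variation bounds for the exponential kernel in \cite{BS,CCDKP} and for convex kernels in \cite{CCMS}. Coclite, De Nitti and Huang \cite{CDH} reached non-convex kernels by compensated compactness, and Keimer and Pflug \cite{KP26} proved weak convergence for general monotone kernels by means of Hamilton--Jacobi equations.

Much less is known for systems. Chiarello and Keimer \cite{CK} treated two lanes that interact only through a source term, and singled out coupling in the velocities as the next problem. For nonlocal versions of the generalized Aw--Rascle--Zhang model, the limit was established by Marconi and Spinolo \cite{MS} and by Amadori, Chiarello, Cipollone, Gong and Keimer \cite{ACCGK}. In those models all unknowns move with one common velocity, so one characteristic field of the limit system is linearly degenerate. We know of no convergence result, past the formation of shocks, for a nonlocal traffic system in which two nonlinear wave families are coupled through the flux.

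The basic example of such a system is the multi-class model of Chiarello and Goatin \cite{CG}, in which fast vehicles overtake slow ones. With a common kernel and an exchange term, the problem reads
\begin{equation}\label{eq:intro}
\partial_t\rho_i+\partial_x\big(v_i\psi(\cW[\rho_1+\rho_2])\rho_i\big)=S_i
\quad\overset{\eta\to0}{\longrightarrow}\quad
\partial_t\rho_i+\partial_x\big(v_i\psi(\rho_1+\rho_2)\rho_i\big)=S_i ,
\end{equation}
where $i\in\{1,2\}$ and $v_1<v_2$. The formal limit is the multi-class Lighthill--Whitham--Richards (LWR) system of \cite{WW,BC}. Both of its fields are genuinely nonlinear in the interior of the state space, and the two characteristic speeds coincide at one boundary point, the umbilic point. For general bounded data, the only existence result for this system that we know of yields measure-valued solutions \cite{BCG}.

Our main result, Theorem~\ref{thm:main}, justifies \eqref{eq:intro} along subsequences, for all times and all measurable data with values in the physical range. It also provides global weak solutions of the local system. We do not prove that the limit is unique, and we obtain the entropy inequality only up to a defect on the set where traffic stands still. As long as the local solution is smooth and both of its densities are bounded away from zero, the whole family converges to it at rate $\sqrt\eta$, for any number of classes (Theorem~\ref{thm:rate}).

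The proof uses the compensated compactness method of Tartar and Murat \cite{Ta,Mu}, developed for $2\times2$ systems by DiPerna and Serre \cite{Di,Se}. There are three difficulties.
\begin{enumerate}
\item The logarithmic entropy of \cite{BC} controls only the total density. We recover control of the two classes from a Jacobian identity, a nonlinear analogue of the compensating functions of Shizuta and Kawashima \cite{SK}.
\item This control degenerates at maximal density, so further entropies should vanish there. They must also be regular at the umbilic point (see \cite{ChK} for entropies at other kinds of umbilic points). We construct one family of such entropies from Lax's expansion \cite{La} and a weighted maximum principle.
\item The classical reduction of the Young measure uses entropies of both families. We replace the missing family by the $0$--$1$ law of Astala and Faraco \cite{AF} for quasiregular gradient Young measures. Quasiconformal maps were used to prove compactness for differential inclusions in \cite{FS}.
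\end{enumerate}

Section~\ref{sec:model} introduces the two systems, and Section~\ref{sec:wp} establishes their basic properties. Section~\ref{sec:limit} addresses the three difficulties in turn and ends with the main theorem. Open problems are collected in Section~\ref{sec:open}.

\section{Modeling and basic assumptions}\label{sec:model}
Let $T>0$ and $\OT\coloneqq(0,T)\times\R$. For a state $u=(u_1,u_2)\in\R^2_{\ge0}$ we write $r\coloneqq u_1+u_2$ and $q\coloneqq v_1u_1+v_2u_2$. The physical states and the jammed states are
\[
\Delta\coloneqq\{u\in\R^2_{\ge0}:\ r\le1\},\qquad J\coloneqq\{u\in\Delta:\ r=1\}.
\]

\begin{assumption}[Data of the problem]\label{ass}\leavevmode
\begin{description}
\item[Velocities:] $0<v_1<v_2$, and $\psi\in C^\infty([0,1])$ satisfies $\psi'<0$, $\psi''\le0$, $\psi(1)=0$. We set $\psi\coloneqq0$ on $(1,\infty)$.
\item[Kernel:] $\gamma:\R_{\ge0}\to\R_{\ge0}$ is Lipschitz and nonincreasing, $\int_0^\infty\gamma=1$, and $|\gamma'(s)|\le Ce^{-cs}$ for some $C,c>0$.
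\item[Structure:] either \textup{(a)} $\gamma(s)=e^{-s}$, or \textup{(b)} $\psi(r)=1-r$ on $[0,1]$.
\item[Initial datum:] $\brho_0\in L^\infty(\R;\Delta)$.
\item[Exchange term:] with $j\coloneqq3-i$,
\[
S_i(u,\bW,x)\coloneqq H_j(\bW,x)u_j-H_i(\bW,x)u_i,
\]
where $H_1,H_2:\R^2_{\ge0}\times\R\to\R_{\ge0}$ are bounded, Lipschitz, and zero if $W_1+W_2\ge1$.
\end{description}
\end{assumption}

\begin{remark}[Scope of Assumption~\ref{ass}]
Case \textup{(a)} is the kernel of \cite{CK}. Case \textup{(b)} is the Greenshields velocity and admits, for instance, the kernels $2(1-s)_+$ and $\frac32(1-s^2)_+$. The choice $H_1=H_2=0$ gives the conservative model of \cite{CG} with a common kernel. For $H_1=H_2$ the source has the form of the lane-changing term in \cite{CK}. The last condition on $H_i$ says that no exchange takes place inside a standing queue.
\end{remark}

\begin{problemN}
For $\eta\in(0,1]$, find $\brho=(\rho_1,\rho_2)$ with $\brho(0,\cdot)=\brho_0$ and
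\begin{equation}\label{eq:NL}
\begin{gathered}
\partial_t\rho_i+\partial_x(v_ia\rho_i)=S_i(\brho,\bW,x)\quad\text{in }\OT,\qquad a\coloneqq\psi(W),\quad W\coloneqq W_1+W_2,\\
W_i\coloneqq\cW[\rho_i],\qquad \bW\coloneqq(W_1,W_2),\qquad \cW[f](x)\coloneqq\int_0^\infty\gamma(s)f(x+\eta s)\dd s .
\end{gathered}
\end{equation}
\end{problemN}

\begin{problemL}
Find $\brho$ with values in $\Delta$ such that $\brho(0,\cdot)=\brho_0$ and
\begin{equation}\label{eq:L}
\partial_t\rho_i+\partial_xF_i(\brho)=S_i(\brho,\brho,x)\quad\text{in }\OT,\qquad F_i(u)\coloneqq v_iu_i\psi(r).
\end{equation}
\end{problemL}

Along a solution, $r$ and $q$ stand for $\rho_1+\rho_2$ and $v_1\rho_1+v_2\rho_2$. We will often use
\begin{equation}\label{eq:dW}
\eta\,\partial_x\cW[f](x)=\int_0^\infty|\gamma'(s)|\big(f(x+\eta s)-f(x)\big)\dd s,\qquad \int_0^\infty|\gamma'|=\gamma(0).
\end{equation}

\section{Structure of the local system and well-posedness of the nonlocal system}\label{sec:wp}
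An \emph{entropy pair} of \eqref{eq:L} is a pair $P=(E,Q)$ with $\nabla Q=\nabla E\,DF$. The natural convex example is
\[
\cE(u)\coloneqq\sum_i\frac{u_i\log u_i}{v_i},\qquad
\cQ(u)\coloneqq\psi(r)\sum_iu_i\log u_i+\Psi(r),\qquad
\Psi(r)\coloneqq\int_0^rs\psi'(s)\dd s .
\]
Its source is $\Sigma(u,\bW,x)\coloneqq\sum_iv_i^{-1}(1+\log u_i)S_i(u,\bW,x)\in[-\infty,\infty)$, where $0\cdot\log0\coloneqq0$. The function $\Sigma$ is upper semicontinuous, and $\Sigma\le C(H_1+H_2)$ for bounded $u$.

\begin{definition}[Weak solutions and entropy condition]\label{def:sol}
A weak solution of \eqref{eq:NL} or \eqref{eq:L} is a bounded function with nonnegative components that satisfies the equations and the initial condition in the sense of distributions. A weak solution of \eqref{eq:L} satisfies the entropy condition with defect $\mathfrak m\in L^\infty(\OT;\R_{\ge0})$ if
\[
\iint_{\OT}\big(\cE(\brho)+\mathfrak m\big)\partial_t\varphi+\cQ(\brho)\partial_x\varphi+\Sigma(\brho,\brho,x)\varphi\dd x\dd t+\int_\R\cE(\brho_0)\varphi(0,\cdot)\dd x\ge0
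\]
for all $0\le\varphi\in C^1_c([0,T)\times\R)$. It is an entropy solution if this holds with $\mathfrak m=0$.
\end{definition}

To describe the waves of \eqref{eq:L} we use the linear coordinates $r$ and $y\coloneqq v_2u_1+v_1u_2$. Put $g\coloneqq-\psi/\psi'$. Then $g>0$ on $[0,1)$ and $g'=-1+\psi\psi''/\psi'^2\le-1$. When $k\in\{1,2\}$ labels a wave family, $j$ denotes the other index.

\begin{lemma}[Characteristic structure]\label{lem:geo}
On $\Delta\setminus J$ the eigenvalues of $DF$ are $\lambda_k=\psi\mu_k$, where $\mu_1\le v_1\le\mu_2\le v_2$. The set $\Gamma_0\coloneqq\{\mu_1=v_1\}$ is a compact subset of $\{u_1=0\}\setminus J$. On $\cU\coloneqq\Delta\setminus(\Gamma_0\cup J)$ define
\[
\delta\coloneqq\mu_2-\mu_1>0,\qquad p_k\coloneqq\frac{1-g'}{g}\,\frac{|(\mu_k-v_1)(\mu_k-v_2)|}{\delta},\qquad T_k\coloneqq\partial_r+\mu_j\partial_y .
\]
\begin{enumerate}
\item[\textup{(i)}] $T_k$ is a right eigenvector for $\lambda_k$, and
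\begin{equation}\label{eq:Tmu}
T_j\mu_k=-p_k,\qquad T_k\mu_k=-p_k-\frac{\mu_k}{g},\qquad T_k\lambda_k<0 .
\end{equation}
\item[\textup{(ii)}] There is a diffeomorphism $(w,z):\cU\to(0,1)\times[0,1]$ with
\[
T_1w>0,\quad T_2w=0,\quad T_1z=0,\quad T_2z<0,\quad \{z=0\}=\cU\cap\{\mu_2=v_1\}.
\]
For $w_0\in(0,1)$, the closure of $\{w\le w_0\}$ is $\{w\le w_0\}\cup\Gamma_0$. In particular, it does not meet $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fluxes of $r$ and $y$ are $q\psi$ and $v_1v_2r\psi$, and $q=(v_1+v_2)r-y$. In these coordinates
\begin{equation}\label{eq:vieta}
DF=\psi\begin{pmatrix}\mu_1+\mu_2&-1\\ \mu_1\mu_2&0\end{pmatrix},\qquad
\mu_1+\mu_2=v_1+v_2-\frac qg,\qquad \mu_1\mu_2=v_1v_2\Big(1-\frac rg\Big).
\end{equation}
Evaluating the characteristic polynomial at $v_1$ and $v_2$ gives
\[
(v_1-\mu_1)(\mu_2-v_1)=v_1(v_2-v_1)\frac{u_1}{g},\qquad (v_2-\mu_1)(v_2-\mu_2)=v_2(v_2-v_1)\frac{u_2}{g}.
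\]
So the roots are real and ordered as claimed, and $\Gamma_0\subset\{u_1=0\}$. The map $u\mapsto u/g(r)$ is a diffeomorphism of $\Delta\setminus J$ onto $\R^2_{\ge0}$. Hence $(\mu_1,\mu_2)$ maps $\Delta\setminus J$ homeomorphically onto $(-\infty,v_1]\times[v_1,v_2]$, and $\cU$ diffeomorphically onto $(-\infty,v_1)\times[v_1,v_2]$. In particular, $\Gamma_0$ is compact.

(i) The eigenvectors can be read off from \eqref{eq:vieta}. Let $\mu$ be one root and $\mu'$ the other. From $T_kr=1$ and $T_kq=v_1+v_2-\mu_j$ we obtain
\[
g(\mu-\mu')T_k\mu=g\big(\mu T_k(\mu_1+\mu_2)-T_k(\mu_1\mu_2)\big)=(1-g')(\mu-v_1)(\mu-v_2)+\mu(\mu_j-\mu).
\]
This gives the two identities, and therefore $T_k\lambda_k=-\frac\psi g(gp_k+2\mu_k)$. The bracket is positive for $k=2$. For $k=1$ it is at least $2v_1$, because $1-g'\ge2$ and $v_2-\mu_1\ge\delta$ imply $gp_1\ge2(v_1-\mu_1)$.

(ii) We have $T_2\mu_2<0$, and the integral curves of $T_2$ satisfy
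\[
0<\frac{\mathrm d\mu_1}{\mathrm d\mu_2}=\frac{gp_1}{gp_2+\mu_2}\le C\,\frac{(v_1-\mu_1)(v_2-\mu_1)}{\delta}.
\]
Since $\delta\ge v_1-\mu_1$, they do not escape to $\mu_1=-\infty$ as $\mu_2$ decreases. Since $\delta\ge\mu_2-v_1$, they do not reach $\mu_1=v_1$ as $\mu_2$ increases. Thus each of them is a graph over $\mu_2\in[v_1,v_2]$. Let $w\in(0,1)$ be the value of $r$ at which it meets $\{\mu_2=v_2\}=\{u_2=0\}$. Then $(w,\mu_2)$ maps $\cU$ diffeomorphically onto $(0,1)\times[v_1,v_2]$. For fixed $\mu_2$, the function $w$ is decreasing in $\mu_1$, which gives the assertion about closures. The function $T_1w$ never vanishes and equals $1$ on $\{u_2=0\}$, so it is positive. Finally, $T_1\mu_2=0$ for $\mu_2\in\{v_1,v_2\}$, so each integral curve of $T_1$ is a graph over $w\in(0,1)$. Let $z$ be the value of $(\mu_2-v_1)/(v_2-v_1)$ at which it meets $\{w=\frac12\}$.
\end{proof}

For the nonlocal system, the bound $r\le1$ is replaced by a maximum principle for $W$.

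\begin{theorem}[Existence, uniqueness and uniform bounds]\label{thm:wp}
Let Assumption~\ref{ass} hold. Then \eqref{eq:NL} has a unique weak solution $\brho=\brho_\eta\in C([0,T];L^1_\loc(\R;\R^2))$. There is a constant $M$, independent of $\eta$, such that
\[
0\le\rho_i\le M,\qquad \bW\in\Delta,\qquad |\partial_t\bW|+|\partial_x\bW|\le M/\eta\qquad\text{a.e.\ in }\OT .
\]
\end{theorem}

\begin{proof}
Local well-posedness follows from a fixed-point argument in the nonlocal term, as in \cite{KP17}. Let $\bU$ be bounded, continuous, $\R^2_{\ge0}$-valued and $L$-Lipschitz in $x$ (we use the maximum norm on $\R^2$). Replace $\bW$ by $\bU$ in the balance laws. The resulting linear system is solved along characteristics. Its solution is nonnegative, and $\|\brho(t)\|_\infty\le e^{C(1+L)t}\|\brho_0\|_\infty$. By \eqref{eq:dW}, the map $\bU\mapsto\cW[\brho]$ preserves this class for $L=2\gamma(0)\|\brho_0\|_\infty/\eta$ and short times. The dual system
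\[
\partial_t\zeta_i+v_i\psi(U_1+U_2)\partial_x\zeta_i+H_i(\bU,x)(\zeta_j-\zeta_i)=0
\]
has coefficients that are Lipschitz in $x$, so it propagates $W^{1,1}$ bounds. Take as terminal data smooth approximations of translates of the rescaled kernel, bounded in $W^{1,1}(\R)$. By duality,
\[
\|\cW[\brho-\tilde\brho](t)\|_\infty\le C_\eta\int_0^t\|(\bU-\tilde\bU)(\tau)\|_\infty\dd\tau .
\]
So the map is a contraction on a time interval that depends only on $\eta$ and $\|\brho_0\|_\infty$. Every weak solution is a fixed point, by \eqref{eq:dW}. It remains to prove the a priori bounds.

By \eqref{eq:dW} and $S_1+S_2=0$,
\[
\eta\,\partial_tW=-\eta\,\partial_x\cW[qa]\le\gamma(0)\,q\,\psi(W).
\]
Hence $\partial_t(W-1)_+\le0$, and $W\le1$. Choose $s_0>0$ with $\gamma(s_0)>0$. Then $\int_0^{s_0}r(t,x+\eta s)\dd s\le1/\gamma(s_0)$ for every $x$. Together with the decay of $\gamma'$, this gives $\int_0^\infty|\gamma'(s)|r(t,x+\eta s)\dd s\le\gamma(0)M_0$, where $M_0\ge1$ depends only on $\gamma$. Thus $\eta\,\partial_xW\le\gamma(0)(M_0-\rho_i)$. Along almost every characteristic of class $i$,
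\[
\dot\rho_i=v_i|\psi'(W)|\rho_i\,\partial_xW+S_i ,
\]
and the first term is nonpositive whenever $\rho_i\ge M_0$. It follows that $\|\brho(t)\|_\infty\le M_0+C\int_0^t\|\brho(\tau)\|_\infty\dd\tau$, and Gronwall's inequality applies. The bounds on the derivatives of $\bW$ follow from \eqref{eq:NL} and \eqref{eq:dW}.
\end{proof}

\section{The singular limit problem}\label{sec:limit}
From now on, constants are independent of $\eta$, and we mostly omit the index $\eta$.

\subsection{Dissipation bounds uniform in the nonlocal parameter}
Let $\omega(x)\coloneqq(1+x^2)^{-1}$ and $\|f\|^2\coloneqq\iint_{\OT}f^2\omega\dd x\dd t$. We have $|\omega'|\le\omega$ and $\omega(x)\le2(1+s^2)\omega(x+\eta s)$. Therefore, for $s\ge0$,
\begin{equation}\label{eq:shift}
\|f(\cdot,\cdot+\eta s)\|\le2(1+s)\|f\|,\qquad \|f(\cdot,\cdot+\eta s)-f\|\le2\eta s(1+s)\|\partial_xf\| .
\end{equation}
The definition of $\cW$ and \eqref{eq:dW} give the commutator identities
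\begin{equation}\label{eq:comm}
\begin{aligned}
\cW[bf]-b\,\cW[f]&=\int_0^\infty\gamma(s)f(x+\eta s)\big(b(x+\eta s)-b(x)\big)\dd s,\\
\eta\big(\partial_x\cW[bf]-b\,\partial_x\cW[f]\big)&=\int_0^\infty|\gamma'(s)|f(x+\eta s)\big(b(x+\eta s)-b(x)\big)\dd s .
\end{aligned}
\end{equation}

\begin{lemma}[Distance between a function and its nonlocal term]\label{lem:poinc}
For $f\in L^\infty(\R)$ and $b\in H^1(\R)$,
\[
\|b(f-\cW[f])\|_{L^2(\R)}\le C\eta\big(\|b\,\partial_x\cW[f]\|_{L^2(\R)}+\|f\|_\infty\|b'\|_{L^2(\R)}\big).
\]
\end{lemma}

\begin{proof}
Let $\hat\gamma(\xi)\coloneqq\int_0^\infty\gamma(s)e^{\ii\xi s}\dd s$. The function $\ii\xi\hat\gamma(\xi)=\int_0^\infty|\gamma'(s)|(e^{\ii\xi s}-1)\dd s$ has negative real part for $\xi\ne0$. It is asymptotic to $\ii\xi$ at $0$ and tends to $-\gamma(0)$ at infinity. Hence $|1-\hat\gamma(\xi)|\le C|\xi\hat\gamma(\xi)|$. By Plancherel's theorem, $\|bf-\cW[bf]\|_{L^2}\le C\eta\|\partial_x\cW[bf]\|_{L^2}$. Both expressions in \eqref{eq:comm} have $L^2$ norm at most $C\eta\|f\|_\infty\|b'\|_{L^2}$, and the claim follows.
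\end{proof}

\begin{lemma}[Entropy balance]\label{lem:ent}
There are a uniformly bounded function $\Phi$ and a function $\cD\ge0$ such that
\begin{equation}\label{eq:ent}
r\,\partial_xa=\cD+\partial_x\Phi,\qquad
\partial_t\cE(\brho)+\partial_x\Big(a\sum_i\rho_i\log\rho_i+\Phi\Big)=\Sigma(\brho,\bW,x)-\cD .
\end{equation}
Moreover,
\begin{equation}\label{eq:diss}
\iint_{\OT}(\cD+|\Sigma|)\,\omega+\eta\|\partial_xW\|^2\le C,\qquad
\|r-W\|^2+\iint_{\OT}|\Phi-\Psi(W)|\,\omega\le C\eta .
\end{equation}
\end{lemma}

\begin{proof}
In case (a) we have $r=W-\eta\,\partial_xW$, and we take $\Phi\coloneqq\Psi(W)$ and $\cD\coloneqq\eta|\psi'(W)|(\partial_xW)^2$. In case (b) we take
\[
\Phi\coloneqq-\tfrac12\cW[r^2],\qquad \cD\coloneqq\frac1{2\eta}\int_0^\infty|\gamma'(s)|\big(r(t,x+\eta s)-r(t,x)\big)^2\dd s ,
\]
and apply \eqref{eq:dW} to $r$ and to $r^2$. In both cases the first identity in \eqref{eq:ent} holds, and $\cD\ge c\eta(\partial_xW)^2$; in case (b) this is the Cauchy--Schwarz inequality.

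Since $a$ is Lipschitz, every $h\in C^1$ satisfies
\[
\partial_th(\rho_i)+\partial_x\big(v_iah(\rho_i)\big)+v_i\big(\rho_ih'(\rho_i)-h(\rho_i)\big)\partial_xa=h'(\rho_i)S_i .
\]
Take $h(\rho)=(\rho+\varepsilon)\log(\rho+\varepsilon)$ and let $\varepsilon\downarrow0$. The term $H_j\rho_j\log(\rho_i+\varepsilon)$ converges monotonically and all other terms converge boundedly. Dividing by $v_i$ and summing gives the second identity. We test it with $\omega$. As $\Sigma$ is bounded above, this yields the first bound in \eqref{eq:diss}.

Lemma~\ref{lem:poinc} with $b=\sqrt\omega$ now gives $\|r-W\|^2\le C\eta$. Finally, in case (b),
\[
2|\Phi-\Psi(W)|=\int_0^\infty\gamma(s)\big(r(t,x+\eta s)-W(t,x)\big)^2\dd s .
\]
By \eqref{eq:shift}, its weighted integral is at most $C(\|r-W\|^2+\eta^2\|\partial_xW\|^2)\le C\eta$.
\end{proof}

So far only the total density is controlled. The next estimate uses $v_1\ne v_2$ to control each class wherever the vehicles move.

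\begin{theorem}[Dissipation bound for each class]\label{thm:diss}
For $i\in\{1,2\}$,
\[
\eta\|a\,\partial_xW_i\|^2\le C,\qquad \|a(\rho_i-W_i)\|^2\le C\eta .
\]
Furthermore,
\begin{equation}\label{eq:Weq}
\partial_tW_i+\partial_xF_i(\bW)=\cW[S_i]-\partial_xR_i\qquad\text{with}\quad\|R_i\|^2\le C\eta .
\end{equation}
\end{theorem}

\begin{proof}
Applying $\cW$ to \eqref{eq:NL} gives the equation in \eqref{eq:Weq} with $R_i\coloneqq v_i(\cW[a\rho_i]-aW_i)$. It can also be written as
\[
\partial_tW_i+v_ia\,\partial_xW_i=N_i\coloneqq\cW[S_i]-v_i\big(\partial_x\cW[a\rho_i]-a\,\partial_xW_i\big).
\]
By \eqref{eq:diss}, $\|\partial_xa\|^2\le C/\eta$. Hence \eqref{eq:shift} and \eqref{eq:comm} give $\|R_i\|^2\le C\eta$ and $\|N_i\|^2\le C/\eta$.

Let $B\coloneqq\int_0^W\psi$ and consider the Jacobian
\[
\mathcal J\coloneqq a\big(\partial_tW\,\partial_xW_1-\partial_xW\,\partial_tW_1\big)=\partial_t(B\,\partial_xW_1)-\partial_x(B\,\partial_tW_1).
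\]
The second equality holds in distributions, since $B$ and $W_1$ are Lipschitz. By Theorem~\ref{thm:wp}, it implies $|\iint_{\OT}\mathcal J\omega|\le C/\eta$. On the other hand, we may eliminate the time derivatives and use $\partial_xW_2=\partial_xW-\partial_xW_1$ to find
\[
\mathcal J=(v_2-v_1)(a\,\partial_xW_1)^2+(a\,\partial_xW_1)\big(N_1+N_2-(v_2-v_1)a\,\partial_xW\big)-aN_1\,\partial_xW .
\]
Young's inequality gives $\|a\,\partial_xW_1\|^2\le C/\eta$, and the same bound follows for $W_2=W-W_1$. The remaining estimate is Lemma~\ref{lem:poinc} with $b=a\sqrt\omega$ and $f=\rho_i$.
\end{proof}

\subsection{Entropies that vanish near the jammed states}
The weight $a$ in Theorem~\ref{thm:diss} leads to the following class.

\begin{definition}[Jam-free entropy pairs]
An entropy pair $(E,Q)$ is jam-free if $E\in C^{1,1}(\Delta)$, $Q\in C^1(\Delta)$, and both vanish in a neighborhood of $J$. We extend it by zero to $\R^2_{\ge0}$. We denote by $\mathcal P$ the real linear span of the jam-free pairs, the constant pairs, the pairs $(u_i,F_i)$, and $(\cE,\cQ)$.
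\end{definition}

\begin{lemma}[Compactness of the entropy production]\label{lem:H-1}
For each $(E,Q)\in\mathcal P$ and along each sequence $\eta\to0$, the distributions $\partial_tE(\brho)+\partial_xQ(\brho)$ are precompact in $H^{-1}_\loc(\OT)$.
\end{lemma}

\begin{proof}
They are bounded in $W^{-1,\infty}$. By Murat's lemma \cite{Mu}, it suffices to write them as the sum of a sequence bounded in $L^1_\loc$ and a sequence tending to zero in $H^{-1}_\loc$. For $(u_i,F_i)$ and $(\cE,\cQ)$, this follows from \eqref{eq:NL} and Lemma~\ref{lem:ent}. For a jam-free pair $P=(E,Q)$, \eqref{eq:Weq} gives
\[
\partial_tE(\bW)+\partial_xQ(\bW)=\sum_i\Big(\partial_iE(\bW)\,\cW[S_i]+R_i\,\partial_x\big(\partial_iE(\bW)\big)-\partial_x\big(\partial_iE(\bW)R_i\big)\Big).
\]
Since $E$ vanishes near $J$, we have $|\partial_x(\partial_iE(\bW))|\le Ca|\partial_x\bW|$. By Theorem~\ref{thm:diss}, the first two terms are bounded in $L^1_\loc$ and the third tends to zero in $H^{-1}_\loc$. Finally, $|r-W|+a|\brho-\bW|\to0$ locally in measure. As $P$ is continuous and vanishes for $r$ near $1$, this implies $P(\brho)-P(\bW)\to0$ in $L^2_\loc$.
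\end{proof}

Entropies that are smooth on $\cU$ may be singular at the umbilic point $\{\mu_1=\mu_2=v_1\}\subset\Gamma_0$. The next lemma excludes this if they vanish to high enough order on the side $\{z=0\}$, which ends at that point.

\begin{lemma}[Regularity up to the umbilic point]\label{lem:umb}
For each $w_0\in(0,1)$ there are an integer $K\ge1$ and a constant $C$ with the following property. Let $(E,Q)$ be a smooth entropy pair on $\cU$ such that all derivatives of $E$ of order at most $K+2$ vanish on $\{z=0,\ w\le w_0\}$. Then
\[
\sup_{\{w\le w_0\}}\big(|Q|+|E|+|DE|+|D^2E|\big)\le C\max_{\{w=w_0\}}\Big(|Q|+\sum_{m\le K+2}|D^mE|\Big),
\]
where $D$ denotes differentiation with respect to $(r,y)$.
\end{lemma}

\begin{proof}
The matrix $D^2E\,DF$ is symmetric, so $D^2E(T_1,T_2)=0$. Hence $D^2E=\sum_ke_k(\mathrm dy-\mu_k\mathrm dr)^2$ for smooth functions $e_1,e_2$ on $\cU$, that is,
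\[
E_{yy}=\sum_ke_k,\qquad E_{ry}=-\sum_k\mu_ke_k,\qquad E_{rr}=\sum_k\mu_k^2e_k .
\]
Put $Z_k\coloneqq T_je_k+e_k\partial_y\mu_k$. By \eqref{eq:Tmu}, the relations $\partial_rE_{yy}=\partial_yE_{ry}$ and $\partial_rE_{ry}=\partial_yE_{rr}$ become
\[
Z_1+Z_2=0,\qquad \mu_1Z_1+\mu_2Z_2=p_1e_1+p_2e_2 .
\]
Thus $|Z_k|=|p_1e_1+p_2e_2|/\delta$. Also $|\partial_y\mu_k|=|\mu_k|/(g\delta)$, because $\delta\,\partial_y=T_1-T_2$. The functions $1/g$, $\mu_k$ and $p_k$ are bounded on $\{w\le w_0\}$, where for $p_k$ we use $|\mu_k-v_1|\le\delta$. On this set, therefore,
\begin{equation}\label{eq:ek}
|T_je_k|\le\frac{C_0}{\delta}\max\{|e_1|,|e_2|\}.
\end{equation}
Let $\Theta\coloneqq(\mu_2-v_1)e^{-r}$. By \eqref{eq:Tmu}, for both values of $j$ and for $z>0$,
\begin{equation}\label{eq:Theta}
-T_j\log\Theta\ge1+\frac{1-g'}{g}\,\frac{v_2-\mu_2}{\delta}\ge\frac{c_0}{\delta}
\end{equation}
with $c_0>0$, since $\delta+(v_2-\mu_2)\ge v_2-v_1$. Fix $K>C_0/c_0$.

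On the compact set $\{\varepsilon\le w\le w_0\}$, the weight $\Theta$ is comparable to $z$ and $e_k=O(z^{K+1})$. So the functions $|e_k|\Theta^{-K}$ are continuous there and vanish for $z=0$. Suppose that their joint maximum is positive and is attained, for the index $k$, at a point with $w<w_0$. The forward flow of $T_j$ from this point stays in the set for a short time: $T_1$ increases $w$ and fixes $z$, while $T_2$ fixes $w$ and decreases $z$, which is positive. But at this point \eqref{eq:ek} and \eqref{eq:Theta} give
\[
T_j\log\big(|e_k|\Theta^{-K}\big)\ge\frac{Kc_0-C_0}{\delta}>0,
\]
a contradiction. So the maximum is attained on $\{w=w_0\}$, where Taylor's formula in $z$ bounds it by the right-hand side of the claim. Letting $\varepsilon\to0$ gives the bound for $D^2E$. The bounds for $DE$, $E$ and $Q$ follow by integrating from $\{w=w_0\}$ along the integral curves of $T_1$, which have bounded length.
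\end{proof}

\begin{lemma}[Oscillating jam-free pairs]\label{lem:wkb}
There is a smooth function $G>0$ on $\cU$ with the following property. For each real $b\in C_c^\infty(0,1)$ there are smooth maps $P_0,P_1:\Delta\to\R^2$, supported in $\{w\in\operatorname{supp}b\}$, and complex-valued jam-free pairs $P^n$, such that
\[
P^n=e^{\ii nw}\Big(P_0+\frac{P_1}{\ii n}\Big)+O(n^{-2})\quad\text{uniformly on }\Delta\text{ as }n\to\infty,\qquad \det[P_0,P_1]=b(w)^2G .
\]
Here $[P,\tilde P]$ denotes the $2\times2$ matrix with rows $P$ and $\tilde P$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Goursat problem.} In the coordinates $(w,z)$, entropy pairs are the solutions of $Q_w=\lambda_1E_w$, $Q_z=\lambda_2E_z$. For $X\coloneqq\lambda_2E-Q$ and $Y\coloneqq Q-\lambda_1E$, this system is equivalent to
\begin{equation}\label{eq:XY}
X_z=\alpha(X+Y),\qquad Y_w=\beta(X+Y),\qquad \alpha\coloneqq\frac{\partial_z\lambda_2}{\lambda_2-\lambda_1},\quad \beta\coloneqq\frac{-\partial_w\lambda_1}{\lambda_2-\lambda_1}.
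\end{equation}
By Lemma~\ref{lem:geo}, $\beta>0$. Choose $0<w_0<w_1<1$ with $\operatorname{supp}b\subset(w_0,w_1)$, and take $K$ from Lemma~\ref{lem:umb}. For $h\in C_c^\infty((w_0,w_1);\mathbb C)$, solve \eqref{eq:XY} with $X(w,0)=h(w)$ and $Y(w_1,z)=0$. This is a linear Volterra system with smooth coefficients. Picard iteration gives a unique smooth solution on $\cU$, which vanishes for $w\ge w_1$. On $[w_0,w_1]\times[0,1]$, its $C^m$ norm is bounded by a multiple of the $C^m$ norms of $h$ and of any forcing term added to \eqref{eq:XY}.

\emph{Step 2: finitely many conditions.} Define the linear map
\[
\Lambda h\coloneqq\big(\partial_z^mY(w_0,0)\big)_{m=0}^{K+2}\in\mathbb C^{K+3}.
\]
If $\Lambda h=0$, then $\partial_z^mX=\partial_z^mY=0$ on $\{z=0,\ w\le w_0\}$ for all $m\le K+2$. Indeed, suppose this holds for all orders below $m$. Then $\partial_z^mX=0$ there, by the first equation or, if $m=0$, by the boundary condition. The second equation then shows that $\partial_z^mY(\cdot,0)$ solves a homogeneous linear ODE, and it vanishes at $w_0$.

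So Lemma~\ref{lem:umb} applies, and $D^2E$ is bounded on $\cU$. As $\cU$ contains the interior of the convex set $\Delta$, the pair extends to a jam-free pair on $\Delta$.

\emph{Step 3: the expansion.} Put $Y_0\coloneqq0$ and define recursively
\[
\partial_zX_m=\alpha(X_m+Y_m),\qquad Y_{m+1}\coloneqq\beta(X_m+Y_m)-\partial_wY_m,
\]
with $X_0(w,0)=b(w)$ and $X_m(w,0)=0$ for $m\ge1$. All these functions are real and vanish for $w\notin\operatorname{supp}b$. The sum
\[
e^{\ii nw}\sum_{m=0}^{K+4}(\ii n)^{-m}(X_m,Y_m)
\]
solves \eqref{eq:XY} up to the error $-e^{\ii nw}(\ii n)^{-K-4}Y_{K+5}$ in the second equation. By Step~1, it differs from the exact solution with datum $h_n\coloneqq e^{\ii nw}b$ by $O(n^{-2})$ in $C^{K+2}([w_0,w_1]\times[0,1])$. The sum vanishes near $w=w_0$, so $\Lambda h_n=O(n^{-2})$.

Let $\mathcal R$ be a linear right inverse of $\Lambda$ on its finite-dimensional range, and let $P^n$ be the pair with datum $h_n-\mathcal R\Lambda h_n$. It is jam-free by Step~2. The correction of the datum is $O(n^{-2})$ in $C^{K+2}$, so the preceding approximation remains valid for $P^n$. Lemma~\ref{lem:umb} then gives $P^n=O(n^{-2})$ on $\{w\le w_0\}\cup\Gamma_0$. This proves the expansion, where $P_m$ corresponds to $(X_m,Y_m)$ under $(E,Q)\mapsto(X,Y)$. That map has determinant $\lambda_2-\lambda_1$. With $A\coloneqq\exp\int_0^z\alpha$ we have $X_0=bA$ and $Y_1=\beta bA$, so $G=\beta A^2/(\lambda_2-\lambda_1)$.
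\end{proof}

\subsection{Reduction of the Young measure}
Let $\Mqc$ be the set of compactly supported probability measures on $\R^{2\times2}$ that satisfy Jensen's inequality for every quasiconvex function of at most quadratic growth. By the theorem of Kinderlehrer and Pedregal \cite{KiP}, these are the compactly supported homogeneous $W^{1,2}$ gradient Young measures. The set $\Mqc$ is closed under weak convergence with uniformly bounded supports. We use two known facts.
\begin{description}
\item[(Y1)] Let $A_n$ be a bounded sequence in $L^\infty(\OT;\R^{2\times2})$ whose row-wise divergences are precompact in $H^{-1}_\loc$. If it generates the Young measure $\sigma_{t,x}$, then $\sigma_{t,x}\in\Mqc$ for a.e.\ $(t,x)$.
\item[(Y2)] (The $0$--$1$ law \cite{AF}.) If $\sigma\in\Mqc$ is supported in $\{A:\ |A|^2\le\kappa\det A\}$ for some $\kappa\ge1$, then $\sigma(\{0\})\in\{0,1\}$.
\end{description}
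For (Y1), subtract the weak limit and rotate the rows by a right angle. By the Helmholtz decomposition, the result differs locally from a sequence of gradients by a sequence tending to zero in $L^2$, so \cite{KiP} applies. Translations and rotations preserve $\Mqc$. The reason for (Y2) is that such a measure, unless it is the Dirac mass at $0$, is generated by $\kappa$-quasiconformal maps that converge to an invertible linear map (see also \cite{AFGKK}). The Jacobians of these maps are locally $A_\infty$ weights with uniform constants, and so cannot tend to zero on sets of fixed positive measure.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\nu$ be a probability measure on $\Delta$ such that, for all $P,\tilde P\in\mathcal P$, the image of $\nu$ under $[P,\tilde P]$ belongs to $\Mqc$. Then $\nu$ is a Dirac mass or $\nu(J)=1$.
\end{theorem}

\begin{proof}
Write $\langle\cdot\rangle$ for integration against $\nu$. Since $\pm\det$ are quasiconvex, we have Tartar's relation
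\begin{equation}\label{eq:tartar}
\langle\det[P,\tilde P]\rangle=\det[\langle P\rangle,\langle\tilde P\rangle]\qquad\text{for all }P,\tilde P\in\mathcal P .
\end{equation}
An equivalent form is
\begin{equation}\label{eq:tartar2}
\iint\det\big[P(u)-P(u'),\tilde P(u)-\tilde P(u')\big]\dd\nu(u)\dd\nu(u')=0 .
\end{equation}

\emph{Step 1: the restriction of $\nu$ to $\cU$ is carried by one curve $\Gamma=\{w=\xi\}$.} Let $b,\tilde b\in C_c^\infty(0,1)$ have disjoint supports, and let $P^n,\tilde P^n$ be the pairs from Lemma~\ref{lem:wkb}. Number the pairs $\operatorname{Re}P^n$, $\operatorname{Im}P^n$, $\operatorname{Re}\tilde P^n$, $\operatorname{Im}\tilde P^n$ from $1$ to $4$. Let $d_{lm}$ be the common value in \eqref{eq:tartar} for the pairs $l$ and $m$. The determinants formed from four vectors in the plane satisfy
\[
d_{12}d_{34}=d_{13}d_{24}-d_{14}d_{23}.
\]
We evaluate each $d_{lm}$ by the left-hand side of \eqref{eq:tartar}. The four factors on the right are $O(n^{-2})$, since the supports are disjoint, whereas
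\[
d_{12}=-\tfrac1n\langle b(w)^2G\rangle+O(n^{-2}),\qquad d_{34}=-\tfrac1n\langle\tilde b(w)^2G\rangle+O(n^{-2}).
\]
Multiplying by $n^2$ and letting $n\to\infty$ gives $\langle b(w)^2G\rangle\langle\tilde b(w)^2G\rangle=0$. As $G>0$, the image of $\nu|_{\cU}$ under $w$ has at most one point in its support.

\emph{Step 2: $\nu(\Gamma)\in\{0,1\}$.} Choose $b$ with $b(\xi)=1$. By Step~1, $\nu$ is carried by $\Gamma\cup\Gamma_0\cup J$. On this set,
\[
\big[\operatorname{Re}(e^{-\ii n\xi}P^n),\,-n\operatorname{Im}(e^{-\ii n\xi}P^n)\big]\longrightarrow[P_0,P_1]\quad\text{uniformly}.
\]
So the image of $\nu$ under $[P_0,P_1]$ belongs to $\Mqc$. This matrix is zero on $\Gamma_0\cup J$. On the compact curve $\Gamma$ it is continuous and has positive determinant. Hence (Y2) applies and proves the claim.

\emph{Step 3: the case $\nu(\Gamma)=1$.} The curve $\Gamma$ is an integral curve of $T_2$, and we parametrize it by $r$. Along it, the pairs $P=(r,q\psi)$ and $\tilde P=(y,v_1v_2r\psi)$ have derivatives $(1,\lambda_2)$ and $\mu_1(1,\lambda_2)$. For $r'<r$, the integrand in \eqref{eq:tartar2} is therefore
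\begin{equation}\label{eq:cheb}
\frac12\int_{r'}^{r}\!\int_{r'}^{r}\big(\lambda_2(s)-\lambda_2(s')\big)\big(\mu_1(s)-\mu_1(s')\big)\dd s\dd s' .
\end{equation}
By \eqref{eq:Tmu} and $p_1>0$, both $\lambda_2$ and $\mu_1$ are strictly decreasing along $\Gamma$. So \eqref{eq:cheb} is positive, and $\nu$ is a Dirac mass.

\emph{Step 4: the case $\nu(\Gamma_0\cup J)=1$.} Take $P=(u_1,F_1)$ and $\tilde P=(r-1,q\psi)$. The pair $P$ vanishes on $\Gamma_0$, the pair $\tilde P$ vanishes on $J$, and $F_1$ vanishes on both. Thus \eqref{eq:tartar} reduces to $\langle u_1\rangle\langle q\psi\rangle=0$.

Suppose that $\langle u_1\rangle=0$. Then $\nu$ is carried by the edge $\{u_1=0\}$. There the pairs $(u_2,F_2)$ and $(\cE,\cQ)$ have derivatives $(1,f')$ and $\cE'(1,f')$ with respect to $r$. The flux $f(r)=v_2r\psi(r)$ is strictly concave and $\cE=r\log r/v_2$ is strictly convex. The analogue of \eqref{eq:cheb} is negative, so $\nu$ is a Dirac mass.

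Suppose that $\langle q\psi\rangle=0$. Then $\nu$ is carried by $\{0\}\cup J$. On this set $r=\mathbf 1_J$, $q\psi=0$ and $\cQ=\Psi(1)\mathbf 1_J$, with $\Psi(1)<0$. For the pairs $(r,q\psi)$ and $(\cE,\cQ)$, relation \eqref{eq:tartar} gives $\nu(J)=\nu(J)^2$. So either $\nu(J)=1$ or $\nu$ is the Dirac mass at $0$.
\end{proof}

\subsection{Main theorem and consequences}

\begin{theorem}[Convergence to the local system]\label{thm:main}
Let Assumption~\ref{ass} hold. Every sequence $\eta\to0$ has a subsequence for which there is a weak solution $\brho^*\in L^\infty(\OT;\Delta)$ of \eqref{eq:L} with the following properties. Here $r^*\coloneqq\rho_1^*+\rho_2^*$ and $1\le p<\infty$.
\begin{enumerate}
\item[\textup{(i)}] The total density, the nonlocal term and the fluxes converge strongly:
\[
r_\eta\to r^*,\qquad W_\eta\to r^*,\qquad v_i\psi(W_\eta)\rho_{\eta,i}\to F_i(\brho^*)\qquad\text{in }L^p_\loc([0,T]\times\R).
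\]
\item[\textup{(ii)}] $\brho_\eta$ and $\bW_\eta$ converge to $\brho^*$ weakly-$*$ in $L^\infty(\OT)$, and strongly in $L^p$ on bounded subsets of $\{r^*<1\}$.
\item[\textup{(iii)}] $\brho^*$ satisfies the entropy condition with a defect that vanishes a.e.\ on $\{r^*<1\}$.
\end{enumerate}
In particular, if $\{r^*=1\}$ is a null set, then $\brho_\eta\to\brho^*$ in $L^p_\loc$ and $\brho^*$ is an entropy solution.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:wp}, a subsequence of $\brho_\eta$ generates a Young measure $\nu_{t,x}$. Let $\brho^*$ be its barycenter, which is also the weak-$*$ limit of $\bW_\eta$. Since $W_\eta\le1$ and $r_\eta-W_\eta\to0$ by \eqref{eq:diss}, the measures $\nu_{t,x}$ are carried by $\Delta$.

Choose a countable subset of $\mathcal P$ that is dense in $\mathcal P$ for the uniform norm on $\Delta$. By Lemma~\ref{lem:H-1} and (Y1), for a.e.\ $(t,x)$ the hypothesis of Theorem~\ref{thm:rigid} holds for all pairs from this subset. As $\Mqc$ is closed, it holds for all pairs from $\mathcal P$. Hence $\nu_{t,x}$ is a Dirac mass a.e.\ on $\{r^*<1\}$, and is carried by $J$ a.e.\ on $\{r^*=1\}$.

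Consequently, $f(\brho_\eta)\to f(\brho^*)$ in $L^p_\loc$ for every continuous $f$ that is constant on $J$. This applies to $r$, $F_i$ and $\cQ$. Together with \eqref{eq:diss} and the bound on $a(\rho_i-W_i)$ in Theorem~\ref{thm:diss}, we obtain (i) and (ii). We may assume that these strong limits also hold almost everywhere. The source terms then converge a.e.: on $\{r^*<1\}$ by (ii), and on $\{r^*=1\}$ because $H_i(\bW_\eta,x)\to0$ there. So $\brho^*$ is a weak solution of \eqref{eq:L}.

For (iii), put $\mathfrak m\coloneqq\int\cE\dd\nu_{t,x}-\cE(\brho^*)$. This function is nonnegative by convexity, and vanishes on $\{r^*<1\}$. Test \eqref{eq:ent} with $\varphi\ge0$ and drop the term $\cD\ge0$. The entropy density converges weakly to $\cE(\brho^*)+\mathfrak m$. By \eqref{eq:diss}, the flux converges strongly to $\cQ(\brho^*)$. Moreover,
\[
\limsup_{\eta\to0}\Sigma(\brho_\eta,\bW_\eta,x)\le\Sigma(\brho^*,\brho^*,x)\qquad\text{a.e.}
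\]
This follows from upper semicontinuity on $\{r^*<1\}$, and from $\Sigma\le C(H_1+H_2)$ on $\{r^*=1\}$. Fatou's lemma completes the proof.
\end{proof}

\begin{corollary}[Global existence for the two-class LWR system]
Let $v_i$, $\psi$ and $S_i$ be as in Assumption~\ref{ass}. For every $\brho_0\in L^\infty(\R;\Delta)$, the system \eqref{eq:L} has a weak solution on $(0,\infty)\times\R$ with values in $\Delta$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with the exponential kernel for $T=1,2,\dots$ and take a diagonal subsequence.
\end{proof}

\begin{remark}[Oscillating data]
Parts \textup{(i)} and \textup{(ii)} remain true, with the same proof, for initial data with values in $\Delta$ that depend on $\eta$ and converge only weakly-$*$. In this generality, strong convergence on $\{r^*=1\}$ fails, because every function with values in $J$ is a steady state of \eqref{eq:NL}.
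\end{remark}

Before shocks form, the limit can be identified by the relative entropy method. This does not depend on the number of classes.

\begin{theorem}[Convergence rate for smooth solutions]\label{thm:rate}
Consider \eqref{eq:NL} and \eqref{eq:L} for any finite number of classes, with $v_i>0$, $S_i=0$, $r=\sum_i\rho_i$, $W=\cW[r]$, and $\psi,\gamma$ as in Assumption~\ref{ass}. Suppose that \eqref{eq:L} has a solution $\bar\brho\in W^{2,\infty}(\OT)$ with $\inf\bar\rho_i>0$ for all $i$ and $\bar r\coloneqq\sum_i\bar\rho_i\le1$. Then
\[
\sup_{t\in[0,T]}\int_\R|\brho_\eta-\bar\brho|^2(t,x)\,\omega(x)\dd x\le C\eta .
\]
\end{theorem}

\begin{proof}
The proofs of Theorem~\ref{thm:wp} and Lemma~\ref{lem:ent} apply unchanged. Put $\bar a\coloneqq\psi(\bar r)$ and $\ell_i\coloneqq\rho_i\log(\rho_i/\bar\rho_i)-\rho_i+\bar\rho_i$, which is comparable to $(\rho_i-\bar\rho_i)^2$. The two systems give
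\[
\partial_t\sum_i\frac{\ell_i}{v_i}+\partial_x\Big(a\sum_i\ell_i\Big)=-(r-\bar r)\,\partial_x(a-\bar a)-(a-\bar a)\sum_i(\rho_i-\bar\rho_i)\,\partial_x\log\bar\rho_i .
\]
With $\Xi\coloneqq\Phi-\Psi(\bar r)-\bar r(a-\bar a)$, the first identity in \eqref{eq:ent} yields
\[
(r-\bar r)\,\partial_x(a-\bar a)=\cD+\partial_x\Xi+\big(a-\bar a-\psi'(\bar r)(W-\bar r)\big)\partial_x\bar r+(W-r)\,\partial_x\bar a .
\]
Here $\cD\ge0$ and $|\Xi|\le|\Phi-\Psi(W)|+C|W-\bar r|^2$, and the third term is $O(|W-\bar r|^2)$. The integral of the last term against $\omega$ is $O(\eta)$, because $\omega\,\partial_x\bar a$ is bounded in $W^{1,1}(\R)$. We test with $\omega$ and use $|W-\bar r|\le|W-r|+|r-\bar r|$ and \eqref{eq:diss}. For $I(t)\coloneqq\int_\R|\brho-\bar\brho|^2\omega\dd x$, this gives $I(t)\le C\eta+C\int_0^tI$. Gronwall's inequality concludes the proof.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}
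We have passed to the local limit in a nonlocal system with two nonlinear wave families coupled through the flux, for large data and without any total variation bound. The difference between the two speeds is itself a source of compactness: it transfers the dissipation of the total density to each class.

Several questions are left open. The first is whether the defect in Theorem~\ref{thm:main}(iii) vanishes for fixed initial data. The second is whether the limit is unique once shocks have formed, which compensated compactness does not decide. The third is the limit past shocks for three or more classes, where the entropies of Lemma~\ref{lem:wkb} have no evident substitute. Finally, discontinuous kernels and class-dependent kernels are not covered. The alternative (a) or (b) in Assumption~\ref{ass} enters only through Lemma~\ref{lem:ent}, so a more general entropy balance would extend the result to further velocities and kernels.

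\end{document}
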